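\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\title{\sc time zero regularity of ricci flow under\\ integrable lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a Ricci flow whose distances converge to those of a smooth metric as $t\downarrow0$ is smooth down to $t=0$. We show that a bound $\Ric\ge-\psi(t)$ with $\psi$ integrable suffices, in every dimension, without completeness or an upper curvature bound. The case of constant $\psi$ answers a question of Lee and Topping, and the integrability condition is sharp. More generally, an integrable lower bound on the scalar curvature suffices if no volume is lost in the limit. Examples on tori show that neither of these two hypotheses can be dropped.
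\end{abstract}

\section{Introduction}

Let $g(t)$, $t\in(0,T)$, be a smooth and possibly incomplete Ricci flow on a connected manifold $M$ of dimension $n\ge2$. Suppose that on some open set $\Omega\subset M$ we have
\begin{equation}\label{conv}
d_{g(t)}\to d_0\quad\text{uniformly on }\Omega\times\Omega\text{ as }t\downarrow0,
\end{equation}
where $d_0$ is an \emph{$n$-Riemannian} metric, meaning that $(\Omega,d_0)$ is locally isometric to a smooth Riemannian $n$-manifold. The problem of time zero regularity asks whether $g(t)$ extends to a smooth Ricci flow on $\Omega\times[0,T)$.

In general it does not. Topping and Yin \cite{TY} found a non-static flow that comes out of the Euclidean plane in this sense, and Lee and Topping \cite{LT} showed that their example satisfies $|\Rm|\le C/t$. In the positive direction, Richard \cite{Ri} treated closed surfaces with curvature bounded below. In higher dimensions the strongest results we know of are the following.

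\begin{thm}[Deruelle--Schulze--Simon \cite{DSS}; Lee--Topping \cite{LT}]\label{old}
Suppose that \eqref{conv} holds, and that either
\begin{enumerate}
\item[(a)] $\Ric\ge-C$ and $|\Rm|\le C/t$, or
\item[(b)] $n\ge3$ and $\mathrm{K_{IC_1}}\ge-C$, that is, the complex sectional curvatures of degenerate planes are bounded below.
\end{enumerate}
Then $g(t)$ extends smoothly to $\Omega\times[0,T)$.
\end{thm}

Condition (b) is equivalent to a lower Ricci bound when $n=3$ and is stronger when $n\ge4$. Lee and Topping left open whether $\Ric\ge-C$ alone suffices for $n\ge4$. It does, and the lower bound may even blow up.

\begin{thm}\label{ric}
Suppose that \eqref{conv} holds and that $\Ric\ge-\psi(t)$ on $\Omega\times(0,T)$ for some $\psi\in L^1(0,T)$. Then $g(t)$ extends smoothly to $\Omega\times[0,T)$.
\end{thm}

Integrability is the correct threshold.

\begin{thm}\label{dini}
Let $\omega:[0,1]\to[0,\infty)$ be concave and nondecreasing, with $\int_0^1\omega(r)r^{-1}dr=\infty$. For each $n\ge2$ there is a Ricci flow on $\T^n$, $t\in(0,1]$, with $|\Rm|\le\omega(\sqrt t)/t$, that satisfies \eqref{conv} on all of $\T^n$ with $d_0$ flat but does not extend smoothly to $t=0$.
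\end{thm}

Thus the bound $\Ric\ge-\omega(\sqrt t)/t$ forces time zero regularity exactly when $\omega$ satisfies the Dini condition. For instance, $\Ric\ge-t^{-1}|\log t|^{-p}$ near $t=0$ is enough if $p>1$ and is not enough if $p=1$.

We deduce Theorem \ref{ric} from our main result, which involves only the scalar curvature $R$ and the volume. We write $\cH^n$ for the Hausdorff measure of $d_0$.

\begin{thm}\label{main}
Suppose that \eqref{conv} holds and that
\begin{enumerate}
\item[(i)] $R\ge-\psi(t)$ on $\Omega\times(0,T)$ for some $\psi\in L^1(0,T)$;
\item[(ii)] $\liminf_{t\downarrow0}\Vol_{g(t)}(K)\le\cH^n(K)$ for every compact $K\subset\Omega$.
\end{enumerate}
Then $g(t)$ extends smoothly to $\Omega\times[0,T)$.
\end{thm}

Condition (ii) holds if the volume measures converge weakly to $\cH^n$. A flow that extends smoothly satisfies (i) and (ii) locally, so the theorem characterises time zero regularity. One might hope that either condition alone would do. Both hopes fail.

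\begin{thm}\label{sharp}
For each $n\ge3$ there are two Ricci flows on $\T^n$, $t\in(0,1]$, with $|\Rm|\le C/t$, that satisfy \eqref{conv} on all of $\T^n$ with $d_0$ flat but do not extend smoothly to $t=0$, such that
\begin{enumerate}
\item[(a)] the first has $R\ge-1$;
\item[(b)] the volume measures of the second converge weakly to $\cH^n$.
\end{enumerate}
\end{thm}

In particular, a Ricci flow can come out of a flat torus in the measured Gromov--Hausdorff sense without being static.

The difficulty in Theorem \ref{main} is that \eqref{conv} and (ii) say nothing directly about the scale $\sqrt t$, and there is no initial time at which to start a continuity argument. In Section \ref{heat} we construct a $1$-Lipschitz solution of the heat equation that serves as a substitute for coordinates. In Section \ref{lsi} we show that, at earlier times, a conjugate heat flow puts little mass where this map is far from an isometry. Iterating this gives an almost Euclidean logarithmic Sobolev inequality, from which we obtain smoothness in Section \ref{finish}. The examples are in Sections \ref{surf} and \ref{examples}.

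Heat coordinates and the Ricci--DeTurck flow were used for this problem in \cite{DSS}. Flower, Lee and Schulze \cite{FLS} combine $1$-Lipschitz heat flows of degree one with volume comparison to prove uniqueness theorems under stronger curvature hypotheses. The pairing of a lower distance bound with an upper volume bound appears in \cite{APS}. Our localisation of Perelman's entropy \cite{P} is in the spirit of Wang \cite{W}, and our cut-off functions rest on an inequality of Bamler \cite{Ba}.

\section{Failure of regularity beyond the Dini condition}\label{surf}

Here we construct the flows of Theorem \ref{dini}. The mechanism is that a non-Dini bound on mean oscillation does not imply continuity, as in Spanne \cite{Sp}.

\begin{proof}[Proof of Theorem \ref{dini}]
By taking products with flat tori we may assume $n=2$. On $\T^2=\R^2/\mathbb Z^2$, the metric $u(dx_1^2+dx_2^2)$ is a Ricci flow when $u_t=\dv(u^{-1}\nabla u)$, and its Gauss curvature is then $-u_t/2u$. For measurable $u_0$ with values in $[1,2]$ this equation is uniformly parabolic. It has a solution with values in $[1,2]$ that is smooth for $t>0$, has $\int u=\int u_0$, and converges to $u_0$ locally uniformly where $u_0$ is locally constant. For any constant $c$, the function $u-c$ solves a linear equation in divergence form. Aronson's Gaussian upper bound \cite{Ar} and interior estimates at scale $\sqrt t$ therefore give
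\begin{equation}\label{osc}
t|\Rm|(x,t)\le\frac Ct\int_{\R^2}e^{-|x-y|^2/Ct}\,|u_0(y)-c|\,dy .
\end{equation}

Enumerate the segments $L_1,L_2,\dots$ in $\T^2$ with rational endpoints, and let $d_i$ be the distance from $L_i$. For constants $\kappa_i,r_i\in(0,1)$ define
\[
\zeta_i(s)=\min\Big\{1,\ \kappa_i\int_{\min(s,r_i)}^{r_i}\frac{\omega(\sigma)}\sigma\,d\sigma\Big\},\qquad
u_0=1+\Big(1-\sum_i\zeta_i(d_i)\Big)_+ .
\]
Since $\omega$ is not Dini, $u_0=1$ near each $L_i$. We take the $r_i$ so small that $\int u_0\ge3/2$.

Let $r=\sqrt t$. We have $\omega(\sigma)\le\omega(r)$ for $\sigma\le r$, and $\omega(\sigma)/\sigma\le\omega(r)/r$ for $\sigma\ge r$. Hence $c_i:=\zeta_i(d_i(x)+r)$ satisfies
\[
|\zeta_i(d_i(y))-c_i|\le\kappa_i\,\omega(r)\Big(\log_+\frac r{d_i(y)}+1+\frac{|x-y|}r\Big).
\]
The Gaussian average in \eqref{osc} of the last bracket is at most a constant $C_i$, independent of $x$ and of $r\le1$. Taking $c=1+(1-\sum c_i)_+$ gives $t|\Rm|\le C\omega(\sqrt t)\sum\kappa_iC_i$. This is the required curvature bound if the $\kappa_i$ are small enough.

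Let $d_0$ be the standard flat distance. Then $d_0\le d_{g(t)}\le\sqrt2\,d_0$, and $u\to1$ uniformly on each $L_i$. So $d_{g(t)}\to d_0$ on pairs of rational points, and hence uniformly. The area is at least $3/2$ for all $t>0$, whereas $d_0$ has area $1$, so there is no smooth extension.
\end{proof}

\section{Heat coordinates on an incomplete flow}\label{heat}

In Sections \ref{heat}--\ref{finish} we assume the hypotheses of Theorem \ref{main} and work near a point $x_0\in\Omega$. Let $\ep>0$ be a small constant, to be chosen depending only on $n$.

The function $d_0$ is continuous on $\Omega\times\Omega$, so it induces the topology of $\Omega$ by invariance of domain. After a parabolic rescaling, a multiple of normal coordinates gives a homeomorphism $z$ from a neighbourhood $O\Subset\Omega$ of $x_0$ to the ball $B_{50}\subset\R^n$, with $z(x_0)=0$. It identifies $d_0$ with the distance of a smooth metric $h$ satisfying
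\[
(1+\ep)I\le h\le(1+2\ep)I,\qquad|\partial h|\le1.
\]
We do not yet know that $z$ is differentiable. Write $Z_r=\{|z|\le r\}$, and fix a smooth domain $D$ with $Z_9\subset D\subset Z_{10}$.

We work on an interval $(0,t_0]$, and shrink $t_0$ when needed. Constants $C,c>0$ depend only on $n$, and $o(1)$ denotes a quantity that depends only on the flow and tends to zero with the time. We write $\Box=\partial_t-\Delta_{g(t)}$ and $dV_t$ for the volume measure. We may assume on $O$ that $\psi$ is continuous and nonnegative. Put $\Psi(t)=\int_0^t\psi$, and assume $\Psi(t_0)\le1/4$. Conditions (i) and (ii) give
\begin{equation}\label{vol}
dV_t\le e^{\Psi(t)}dV_s\quad(s<t),\qquad dV_t\le e^{\Psi(t)}d\cH^n\qquad\text{on }O.
\end{equation}
By \eqref{conv}, a path that starts in $Z_{10}$ and has $g(t)$-length $\ell\le30$ changes $z$ by at most $\ell+o(1)$. In particular, any two points of $Z_{10}$ are joined by a minimising geodesic in $O$.

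By a \emph{cut-off on $[s,t_0]$} we mean a Lipschitz function $\eta:D\times[s,t_0]\to[0,70]$, supported in $Z_9$, with $\eta\ge1$ on $Z_8$, $|\nabla\eta|\le50$, and $\Box\eta\le0$ in the sense of distributions.

\begin{lem}\label{drift}
There is a function $\varpi(t)\to0$ as $t\downarrow0$, independent of $s$ and $t_0$, with the following property. Suppose that a cut-off exists on $[s,t_0]$. Let $\Box f=0$ and $|f|\le\Lambda$ on $D\times[s,t_0]$, with $f(\cdot,s)$ smooth and $|\nabla f(\cdot,s)|\le\Lambda$. Then
\[
|\nabla f|\le C\Lambda\ \text{ on }Z_8,\qquad|f(\cdot,t)-f(\cdot,s)|\le\Lambda\varpi(t)\ \text{ on }Z_7 .
\]
\end{lem}

\begin{proof}
We may take $\Lambda=1$. Put $Q=|\nabla f|^2$, so that $\Box Q=-2|\nabla^2f|^2$ and $\Box f^2=-2Q$. Then
\[
\Box(\eta^2Q)\le-\eta^2|\nabla^2f|^2+16|\nabla\eta|^2Q .
\]
So $\eta^2Q+Cf^2$ is a subsolution, and $\eta^2Q\le C$. In the same way $\Box(\eta^4Q)\le-\eta^4|\nabla^2f|^2+C$. Integrating this with the help of (i) and \eqref{vol} gives $\int_s^{t_0}\int_{Z_8}|\nabla^2f|^2\,dV_t\,dt\le C$.

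Fix once and for all a small time $t_*\ge t_0$, and let $w=f(\cdot,t)-f(\cdot,s)$. Since $\partial_tf=\Delta f$, we get $\int_{Z_8}w^2dV_{t_*}\le Ct$ from \eqref{vol}. For $x\in Z_7$ and $r\le1/4$, the set $\{|z-z(x)|<r\}$ has $dV_{t_*}$-measure at least some $m(r)>0$ independent of $x$. By the gradient bound, $w$ oscillates on this set by at most $Cr+o(1)$. Hence $|w(x)|\le Cr+o(1)+C\sqrt{t/m(r)}$, and $r$ is arbitrary.
\end{proof}

\begin{lem}\label{cutoff}
If $\ep$ and $t_0$ are small, then a cut-off exists on $[s,t_0]$ for every $s\in(0,t_0)$.
\end{lem}

\begin{proof}
Bamler \cite[Theorem 3.5]{Ba} proves that
\[
(\partial_t-\Delta_x-\Delta_y)\,d_{g(t)}^2(x,y)\ge-H_n,\qquad H_n=\tfrac12(n-1)\pi^2+4,
\]
in the barrier sense. The proof uses only variations of a minimising geodesic from $x$ to $y$, so it applies for $x,y\in\overline D$. By semiconcavity of $d^2$, the inequality also holds in the sense of distributions.

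Let $r>0$ be a small constant. Solve the conjugate heat equation $-\partial_tv=\Delta v-Rv$ on $D\times(0,t_0]$ with zero boundary values, where $v(t_0)\ge0$ is smooth, has mass $1$ and is supported in $Z_r$. The measures $d\nu_t=v\,dV_t$ have mass at most $1$. Define
\[
\rho(x,t)=\int_Dd_{g(t)}^2(x,y)\,d\nu_t(y).
\]
Then $|\nabla\rho|\le50$. We also have $\Box\rho\ge-H_n$: when we integrate by parts in $y$, the boundary term has the favourable sign because the outward normal derivative of $v$ is nonpositive. Consequently, if
\begin{equation}\label{boot}
\big|\rho-|z|^2\big|\le1\quad\text{on }D\times[s,t_0],
\end{equation}
then $\eta=(70-\rho-H_nt)_+$ is a cut-off on $[s,t_0]$.

Suppose that \eqref{boot} holds. By \eqref{conv} there is a smooth function with values in $[0,1]$, equal to $1$ on $Z_r$ and supported in $Z_{2r}$, whose $g(s)$-gradient is at most $C/r$. Let $f$ be its heat flow from time $s$, with zero boundary values. Since $\int f\,d\nu_t$ is constant, Lemma \ref{drift} gives
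\[
\nu_s(Z_{2r})\ge\int f\,d\nu_{t_0}\ge1-Cr^{-1}\varpi(t_0)\ge1-r
\]
for small $t_0$. Hence $|\rho(\cdot,s)-|z|^2|\le C(r+\ep)+o(1)\le1/2$. This stronger bound also holds at time $t_0$, so \eqref{boot} holds for all $s>0$ by continuity.
\end{proof}

Orient $O$ so that $z$ has degree one. For a map $u$ into $\R^n$, let $A$ be the matrix $A^{ij}=\langle\nabla u^i,\nabla u^j\rangle$, and define $J$ by $du^1\wedge\dots\wedge du^n=J\,dV_t$.

\begin{prop}\label{coords}
For small $t_0$ there is a smooth map $u:Z_6\times(0,t_0]\to\R^n$ with $\Box u=0$ and $u\to z$ uniformly as $t\downarrow0$, such that
\begin{enumerate}
\item[(a)] $A\le I$, and consequently $|J|\le1$ and $|I-A|\le n-|du|^2\le2n(1-J)$;
\item[(b)] $\int\zeta(u)J\,dV_t=\int_{\R^n}\zeta$ for all continuous $\zeta$ with compact support in $B_5$;
\item[(c)] $\int_{Z_4}\big(|A-h^{-1}(u)|+|J-\det h(u)^{-1/2}|\big)\,dV_t\to0$ as $t\downarrow0$.
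\end{enumerate}
\end{prop}

\begin{proof}
For continuous $f$ on $\overline D$, let $P_sf$ be the solution of the heat equation on $D\times[s,t_0]$ with initial and boundary values $f$. The operator $P_s$ is linear and does not increase the supremum norm. By interior estimates, $P_{s_j}z$ converges smoothly locally to a solution $u$ for some $s_j\downarrow0$.

Let $\xi\in\R^n$ be a unit vector. Put $f=\xi\cdot z$, and write $|\xi|_h^2=h^{-1}(\xi,\xi)$. For $\alpha>0$ consider
\[
f_s(x)=\inf_\gamma\Big(f(\gamma(0))+\int_\gamma\big(|\xi|_{h(z)}+\alpha\big)\,d\ell_{g(s)}\Big),
\]
where $\gamma$ runs over paths in $Z_{10}$ ending at $x$. Then $f_s\le f$, and $|\nabla f_s|_{g(s)}\le|\xi|_{h(z)}+\alpha$ almost everywhere. Only paths of bounded length compete. Cutting such a path into pieces of length at most $c\alpha$ and applying \eqref{conv} to each piece shows that $f_s\to f$ uniformly as $s\downarrow0$. Letting $\alpha\downarrow0$ slowly and smoothing, we obtain smooth functions $f_s\to f$ with $|\nabla f_s|_{g(s)}\le|\xi|_{h(z)}+o(1)$.

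Now $\xi\cdot u=\lim P_{s_j}f_{s_j}$. Lemmas \ref{drift} and \ref{cutoff} show that $|du|\le C$ and $Q_j:=|\nabla P_{s_j}f_{s_j}|^2\le C$ on $Z_8$, and that $u\to z$ uniformly on $Z_7$. The function $Q_j$ is a subsolution, while $|u-y|^2+Ct$ is a supersolution for each $y\in\R^n$. Given $|y|\le13/2$ and $\kappa\in(0,1)$, the maximum principle on $Z_7\times[s_j,t_0]$ gives, for large $j$,
\[
Q_j\le|\xi|^2_{h(y)}+\kappa+C\kappa^{-1}\big(|u-y|^2+Ct\big).
\]
Let $j\to\infty$, and evaluate at $(x,t)$ with $y=u(x,t)$ and $\kappa=\sqrt t$. We find
\begin{equation}\label{Asharp}
A\le(1+C\sqrt t)\,h^{-1}(u)\quad\text{on }Z_6 .
\end{equation}
Thus $A\le I$ for small $t$. The rest of (a) follows because each singular value of $du$ lies in $[|J|,1]$.

Since $u(\cdot,t)$ is uniformly close to $z$, it has degree one over $B_5$, which is (b). Put $j_h=J\sqrt{\det h(u)}$, so that $j_h\le1+C\sqrt t$ by \eqref{Asharp}. For $\zeta\ge0$ as in (b), we have by (b) and \eqref{vol} that
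\[
\int\zeta(u)\,j_h\,dV_t=\int\zeta\sqrt{\det h}\ \ge\ \limsup_{t\downarrow0}\int\zeta(u)\,dV_t .
\]
Hence $\int_{Z_4}|1-j_h|\,dV_t\to0$. The eigenvalues of $h(u)A$ lie in $[0,1+C\sqrt t]$ and have product $j_h^2$, so (c) follows.
\end{proof}

\section{An almost Euclidean logarithmic Sobolev inequality}\label{lsi}

Put $k(\tau)=\frac n2\log(4\pi\tau)+n$ and
\[
\cW_t(\vp,\tau)=\int\Big(\tau\big(4|\nabla\vp|^2+R\vp^2\big)-\vp^2\log\vp^2-k(\tau)\vp^2\Big)dV_t .
\]
This is invariant under parabolic rescaling, provided $\vp$ is rescaled so as to preserve $\int\vp^2$. On $\R^n$ the logarithmic Sobolev inequality says that it is at least $-m\log m$, where $m=\int\vp^2$. Let $\cT_t$ be the set of Lipschitz functions $\vp\ge0$ with $\int\vp^2dV_t=1$ and support in $\{|u(\cdot,t)|^2<10-t^{1/4}\}$. For small $t$ this region contains $Z_3$ and lies in $Z_4$.

\begin{prop}\label{LSI}
Let $\beta\in(0,1)$. If $\ep\le\ep(n,\beta)$ and $t_0$ is small, then $\cW_t(\vp,\tau)\ge-\beta$ for all $0<\tau\le t\le t_0$ and all $\vp\in\cT_t$.
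\end{prop}

\begin{proof}
Let $\theta\in(0,1/32)$ be a constant, to be chosen depending on $n$ and $\beta$. Assume $\ep\le\theta$ and $\Psi(t_0)\le\theta^2$. Fix $\tau\le t\le t_0$ and $\vp\in\cT_t$ with $\vp^2\le L$, where $L\ge1$. By approximation we may assume that $\vp$ is smooth. In this proof the running time is $s$, and $o(1)$ refers to $t\downarrow0$ and is independent of $\vp$, $\tau$, $s$ and $L$.

Solve the conjugate heat equation on $D\times(0,t]$ with zero boundary values and $v(t)=(1-\kappa)\vp^2+\kappa v_*$. Here $v_*\in C_c^\infty(D)$ is nonnegative, has mass $1$ and is positive on $Z_6$. We let $\kappa\downarrow0$ at the end, and suppress errors that vanish with $\kappa$. Put $f=-\log v$ and $d\nu=v\,dV_s$. Then $\nu$ has mass at most $1$, and $v\le2L$ by (i) and the maximum principle.

Fix a nonincreasing function $\gamma$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/4,\infty)$, with $\gamma^{1/2}$ smooth, $\gamma''\ge-C\gamma$ and $|\gamma'|+|\gamma''|\le C\gamma^{1/2}$. For example, take the fourth power of a smooth cut-off that is convex near its first zero. Define
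\[
\chi=e^{K(t-s)}\,\gamma\Big(1+t^{-1/4}\big(|u|^2-2n(t-s)-10\big)\Big),\qquad K=C_1t^{-1/2}.
\]
We have $0\le\Box(|u|^2-2n(t-s))\le2n$. So for large $C_1=C_1(n)$ and small $t$,
\begin{equation}\label{chi}
-CK\chi^{1/2}\le\Box\chi\le0,\qquad|\nabla\chi|^2\le CK\chi,\qquad\chi\le e^{Kt}\le3/2 .
\end{equation}
Also $\chi(\cdot,t)=1$ on the support of $\vp$, and for $s\le t/16$ the function $\chi(\cdot,s)$ is supported in $\{|u|^2<10-s^{1/4}\}$. Let $\vp_s=(\chi v)^{1/2}$. Then $\vp_s^2\le3L$, and since $\Box\chi\le0$ we have
\begin{equation}\label{mass}
1\le\int\chi\,d\nu=\int\vp_s^2\,dV_s\le1+o(1).
\end{equation}

\medskip\noindent\emph{Step 1: almost monotonicity.}
Put $P=R+\Delta f$, $p=2P-R-|\nabla f|^2$ and $\sigma=\tau+t-s$, and let
\[
F(s)=\int\chi p\,d\nu,\qquad W(s)=\int\chi\big(\sigma p+f-k(\sigma)\big)d\nu .
\]
Perelman's pointwise identities \cite[\S9]{P} give
\begin{align*}
F'&=2\int\chi|\Ric+\nabla^2f|^2d\nu+\int p\,\Box\chi\,d\nu,\\
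W'&=2\sigma\int\chi\Big|\Ric+\nabla^2f-\frac g{2\sigma}\Big|^2d\nu+\int\big(\sigma p+f-k(\sigma)\big)\Box\chi\,d\nu .
\end{align*}
We have $p\le2P+\psi$ and $\Box\chi\le0$, and also $\int f_+\,d\nu\le\Vol_{g(s)}(D)\le C$. Bounding the two squares below by their traces, and using \eqref{chi} and Young's inequality, we obtain
\begin{align}
F'&\ge\frac1n\int\chi P^2d\nu-CK(K+\psi),\label{Fprime}\\
W'&\ge-CK\big(1+|\log(t-s)|+tK+t\psi\big).\notag
\end{align}
The right-hand side of the second inequality has integral $o(1)$ over $(0,t)$. Integration by parts gives
\begin{align}
F&=\int\chi(R+|\nabla f|^2)\,d\nu-2\int\langle\nabla\chi,\nabla f\rangle\,d\nu,\label{Fparts}\\
W&=\cW_s(\vp_s,\sigma)-\sigma\int\chi^{-1}|\nabla\chi|^2d\nu+\int\chi\log\chi\,d\nu .\notag
\end{align}
The last integral is at least $\int(\chi-1)\,d\nu\ge0$, by \eqref{mass}. By convexity of $v\mapsto|\nabla v|^2/v$, the upper limit of $W(t)$ as $\kappa\downarrow0$ is at most $\cW_t(\vp,\tau)$. Therefore
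\begin{equation}\label{mono}
\cW_t(\vp,\tau)\ge\cW_s(\vp_s,\sigma)-o(1)\qquad(0<s<t).
\end{equation}

\medskip\noindent\emph{Step 2: a gradient bound.}
Since $F\le2\int\chi P\,d\nu+2\psi$, we have $\int\chi P^2d\nu\ge\frac18(F-2\psi)_+^2$. For small $t$, the function $G=F+CK\int_0^s(K+\psi)$ lies between $F$ and $F+1/t$. By \eqref{Fprime},
\[
G'\ge\frac1{8n}\Big(G-\frac1t-2\psi\Big)_+^2 .
\]
So $G$ is nondecreasing. On a subset of $[t/2,t]$ of measure at least $t/4$ we have $\psi\le1/t$, and there $G'\ge(G-3/t)_+^2/8n$. As $G(t)$ is finite, this forces $G(t/2)\le(3+32n)/t$. With \eqref{chi} and \eqref{Fparts} we conclude that
\begin{equation}\label{fisher}
\int\chi\big(|R|+|\nabla f|^2\big)d\nu\le C\big(t^{-1}+\psi(s)\big)\qquad(0<s\le t/2).
\end{equation}

\medskip\noindent\emph{Step 3: little mass lies where $J$ is far from $1$.}
Differentiating $du^1\wedge\dots\wedge du^n$ in time gives an exact form, namely
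\[
\partial_s(J\,dV_s)=d\sum_i(-1)^{i-1}\Delta u^i\;du^1\wedge\dots\wedge\widehat{du^i}\wedge\dots\wedge du^n .
\]
Also $|\nabla J|\le C|\nabla^2u|$. Hence $\Box J=RJ+\dv Y$ for a vector field with $|Y|\le C|\nabla^2u|$. Set
\[
X=1-J-\frac{n-|du|^2}{4n}.
\]
Then $\frac12(1-J)\le X\le1-J$ by Proposition \ref{coords}(a), and $\Box X=-RJ-\dv Y-|\nabla^2u|^2/2n$. Using $X\,\Box\chi\le0$, integrating the divergence by parts and applying \eqref{fisher}, we get for $s\le t/2$ that
\begin{align*}
\frac d{ds}\int\chi X\,d\nu&\le\int\Big(\chi|R|+C\big(|\nabla\chi|+\chi|\nabla f|\big)|\nabla^2u|-\frac\chi{2n}|\nabla^2u|^2\Big)d\nu\\
&\le C\big(t^{-1}+\psi(s)\big).
\end{align*}
Since $v$ is bounded, Proposition \ref{coords}(c) gives $\limsup_{s\downarrow0}\int\chi X\,d\nu\le C\ep$. Thus $\int\chi(1-J)\,d\nu\le C(\ep+s/t+\Psi(t))$.

Now choose $s\in[\theta t,2\theta t]$ with $t\psi(s)\le\Psi(t)/\theta\le\theta$. Call a time $s$ \emph{good} if $s\psi(s)\le1$; the chosen time is good. For the next step we rescale so that $t=1$, and all integrals are taken at time $s$. Then $\sigma\in[1/2,2]$ and
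\begin{equation}\label{summary}
R\ge-\theta,\qquad\int\big(|\nabla\vp_s|^2+|R|\vp_s^2\big)\le C,\qquad\int(1-J)\vp_s^2\le C\theta .
\end{equation}

\medskip\noindent\emph{Step 4: symmetrisation.}
Every smooth domain $E\Subset Z_5$ satisfies
\begin{equation}\label{iso}
\mathrm{Area}(\partial E)\ge n\omega_n^{1/n}\Big(\int_EJ\Big)_+^{(n-1)/n},
\end{equation}
where $\omega_n=|B_1|$. Indeed, the degree $N(y)=\deg(u,E,y)$ is an integer-valued function on $\R^n$ with $\int N=\int_EJ$. Its total variation is at most $\mathrm{Area}(\partial E)$, because $u$ is $1$-Lipschitz. So \eqref{iso} follows from the sharp Sobolev inequality and $|N|^{n/(n-1)}\ge N$.

Let $E_\lambda=\{\vp_s>\lambda\}$. Call $\lambda>0$ \emph{bad} if $\int_{E_\lambda}(1-J)>\theta^{1/2}\Vol(E_\lambda)$, and let $H(\lambda)$ be the measure of the set of bad levels in $(0,\lambda)$. Split $\vp_s=\vp_1+\vp_2$, where $\vp_2=H(\vp_s)$. Both parts are nonnegative, and their gradients are bounded by $|\nabla\vp_s|$. Since $H(\lambda)\le\lambda$,
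\begin{equation}\label{small}
\int\vp_2^2\le\int_{\rm bad}2\lambda\Vol(E_\lambda)\,d\lambda\le\theta^{-1/2}\int(1-J)\vp_s^2\le C\theta^{1/2}.
\end{equation}
Almost every superlevel set of $\vp_1$ is a smooth set $E_\lambda$ with $\lambda$ not bad. By \eqref{iso}, it satisfies the Euclidean isoperimetric inequality up to a factor $1-\theta^{1/2}$. The P\'olya--Szeg\H o argument then shows that the symmetric rearrangement $\vp_1^*$ on $\R^n$ satisfies
\[
\int|\nabla\vp_1^*|^2\le(1-\theta^{1/2})^{-2}\int|\nabla\vp_1|^2\le\int|\nabla\vp_s|^2+C\theta^{1/2}.
\]
In particular $\|\vp_1\log(e+\vp_1)\|_{L^2}\le C$, by the Sobolev embedding on $\R^n$.

For $x,y\ge0$ we have
\[
(x+y)^2\log(x+y)^2\le x^2\log x^2+Cxy\log(e+x)+Cy^2\log(e+y),
\]
because the derivative of $x^2\log x^2$ is at most $Cx\log(e+x)$. Apply this to $\vp_1$ and $\vp_2$, and apply the Euclidean logarithmic Sobolev inequality to $\vp_1^*$. By \eqref{mass} and \eqref{small} we have $|\int\vp_1^2-1|\le C\theta^{1/4}$ for small $t_0$. Using also \eqref{summary}, we find
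\begin{equation}\label{split}
\cW_s(\vp_s,\sigma)\ge-C\theta^{1/4}-C\int\vp_2^2\log(e+\vp_2)\ge-C\theta^{1/4}-C\int\vp_3^2\log\vp_3^2,
\end{equation}
where $\vp_3=(\vp_2-1)_+$. The last inequality uses $\Vol\{\vp_3>0\}\le\int\vp_2^2$.

\medskip\noindent\emph{Step 5: iteration.}
For $a,b\in[0,1]$, consider the following statement, in the original scale:
\begin{itemize}
\item[$S(a,b)$:] $\cW_t(\vp,\tau)\ge-a-b\log L$ whenever $t\le t_0$ is good, $\tau\le t$, $L\ge1$, and $\vp\in\cT_t$ has $\vp^2\le L$.
\end{itemize}
The statement $S(0,1)$ is immediate once $k(t_0)\le-1$.

Assume $S(a,b)$, and let $m=\int\vp_3^2\le C\theta^{1/2}$. If $m>0$, then $m^{-1/2}\vp_3\in\cT_s$, and in the original scale its square is at most $3L/m$. Apply $S(a,b)$ to this function at the good time $s$, with parameter $\theta t\le s$. In the units of Step 4, and with \eqref{summary}, this gives
\[
\int\vp_3^2\log\vp_3^2\le C\theta+m\Big(\log m-k(\theta)+a+b\log\frac{3L}m\Big)\le C\theta^{1/4}+C\theta^{1/2}(a+b\log L).
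\]
The final bound is trivial if $m=0$. Combine this with \eqref{mono} and \eqref{split}. If first $\theta$ and then $t_0$ are small, independently of $a$, $b$ and $L$, we obtain
\begin{equation}\label{rec}
\cW_t(\vp,\tau)\ge-\frac\beta2-\frac12(a+b\log L)
\end{equation}
for every $t\le t_0$, good or not. Thus $S(a,b)$ implies $S(\frac{\beta+a}2,\frac b2)$. Iterating from $S(0,1)$ gives $S(\beta,0)$, and one more application of \eqref{rec} finishes the proof.
\end{proof}

\section{Time zero regularity under a scalar curvature lower bound}\label{finish}

We can now prove Theorem \ref{main}, and then Theorem \ref{ric}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: curvature decay.}
We use the point-picking lemma of Simon and Topping \cite[Lemma 5.1]{ST}. It applies to a smooth flow on $[0,t_1]$ whose balls $B_{g(t)}(x_0,r)$ are relatively compact. There is $b=b(n)\ge1$ such that, for every $c_0>0$, either $|\Rm|<c_0/t$ on $B_{g(t)}(x_0,r-b\sqrt{c_0t})$ for all $t\in(0,t_1]$, or else there is a point $(\bar x,\bar t)$ in this region with $Q:=|\Rm|(\bar x,\bar t)\ge c_0/\bar t$ and
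\[
|\Rm|\le4Q\quad\text{on }B_{g(\bar t)}\big(\bar x,\tfrac18bc_0Q^{-1/2}\big)\times\big[\bar t-\tfrac18c_0Q^{-1},\bar t\,\big].
\]
We apply it to $g(\cdot+t')$ for small $t'>0$, with $r=5/2$, so that all these balls lie in $Z_3$.

We claim that the second alternative is incompatible with the conclusion of Proposition \ref{LSI} if $\beta$ and $1/c_0$ are small, depending only on $n$. Otherwise, take a sequence of counterexamples with $\beta\to0$ and $c_0\to\infty$, rescaled so that $Q=1$. The logarithmic Sobolev inequality makes them uniformly noncollapsed \cite[\S4]{P}. So they subconverge to a complete, nonflat ancient flow with bounded curvature on which $\cW_t(\vp,\tau)\ge0$ for all $t$, all $\tau$ and all normalised $\vp$.

On this limit, the entropy of a conjugate heat kernel based at the final time is nonpositive and satisfies Perelman's monotonicity formula \cite{CTY}. It therefore vanishes identically, and the limit is a shrinking soliton whose singular time is the final time. As the curvature is bounded up to that time, the limit is flat. This contradiction proves the claim.

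We fix such $\beta$ and $c_0$, and let $t'\downarrow0$. After shrinking $t_0$ we have $|\Rm|\le c_0/t$ on $Z_2$. By Shi's estimates, the local Bernstein estimates for $\Box u=0$, and Proposition \ref{LSI}, it follows that for $x\in Z_{3/2}$
\begin{equation}\label{bdd}
|\nabla^ju|(x,t)\le C_j\,t^{(1-j)/2}\quad(j\ge1),\qquad\Vol_{g(t)}B_{g(t)}(x,\varrho)\ge c\varrho^n\quad(\varrho\le\sqrt t).
\end{equation}

\medskip\noindent\emph{Step 2: $u$ is almost an isometry.}
Fix $x\in Z_1$ and a small $r>0$, and put $y=u(x,r^2)$. On $\R^n$ let
\[
w=\zeta\exp\Big(-\sqrt{1+|\cdot-y|^2/r^2}\Big),
\]
where $\zeta$ is a fixed cut-off function that equals $1$ on $B_2$ and is supported in $B_3$. Then $|D^2w|\le Cr^{-2}(w+e^{-1/2r})$. By Proposition \ref{coords}(b),
\[
E(t):=\int w(u)(1-J)\,dV_t=\int w(u)\,dV_t-\int_{\R^n}w,\qquad\int(\Delta w)(u)\,J\,dV_t=0 .
\]
Since $\Box[w(u)]=-D^2w(u)\cdot A$ and $|JI-A|\le C(1-J)$, we get
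\begin{align*}
E'&=\int D^2w(u)\cdot(JI-A)\,dV_t-\int R\,w(u)\,dV_t\\
&\le(Cr^{-2}+\psi)E+C\psi r^n+Cr^{-2}e^{-1/2r}.
\end{align*}
By \eqref{vol}, $\limsup_{t\downarrow0}E(t)\le C\ep r^n$. Gronwall's inequality gives $E(r^2)\le C\ep r^n$ for small $r$.

On the other hand, $w(u)\ge c$ on $B_{g(r^2)}(x,r)$ at time $r^2$. So \eqref{bdd} gives $E(r^2)\ge c\,(1-J(x,r^2))^{n+1}r^n$. After shrinking $t_0$, we conclude that
\begin{equation}\label{close}
1-J+|I-A|\le C\ep^{1/(n+1)}\quad\text{on }Z_1\times(0,t_0].
\end{equation}

\medskip\noindent\emph{Step 3: continuity at time zero.}
Let $T^i_{jk}=\nabla^2u^i(\nabla u^j,\nabla u^k)$, which is symmetric in $j,k$. Then $\langle\nabla A^{ij},\nabla u^k\rangle=T^i_{jk}+T^j_{ik}$. Permuting the indices and using \eqref{close} gives $|\nabla^2u|\le C|\nabla A|$. Also $\Box A^{ij}=-2\langle\nabla^2u^i,\nabla^2u^j\rangle$. So for $y\in B_{1/2}$ and small $\ep=\ep(n)$, which we now fix,
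\[
\Box|A-h^{-1}(y)|^2\le-2|\nabla A|^2+C\ep^{1/(n+1)}|\nabla A|^2\le0\quad\text{on }Z_1 .
\]
For large $C$, the function
\[
q=\Big(|A-h^{-1}(y)|^2-C\big(|u-y|^2+2nt\big)\Big)_+
\]
is a subsolution that vanishes near $\partial Z_1$ and satisfies $q\le2|A-h^{-1}(u)|^2$. Thus $\frac d{dt}\int q\,dV_t\le\psi\int q\,dV_t$, while $\int q\,dV_t\to0$ as $t\downarrow0$ by Proposition \ref{coords}(c). Hence $q\equiv0$. Taking $y=u(x,t)$ gives
\begin{equation}\label{sqrt}
|A-h^{-1}(u)|\le C\sqrt t\quad\text{where }|u|<1/2 .
\end{equation}

\medskip\noindent\emph{Step 4: smoothness.}
The map $u(\cdot,t)$ has degree one and $J>0$, so it is a diffeomorphism from $\{|u|<1/2\}$ to $B_{1/2}$. The metrics $\hat g(t)=u_*g(t)$ have inverse matrix $A$. Since $\Box u=0$, they solve the Ricci--DeTurck equation
\begin{equation}\label{deturck}
\partial_t\hat g=\hat g^{ab}\partial_a\partial_b\hat g+\hat g^{-1}*\hat g^{-1}*\partial\hat g*\partial\hat g .
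\end{equation}
By \eqref{bdd}, $|\partial^j\hat g|\le C_jt^{-j/2}$. On a parabolic cylinder of size $\sqrt t$ about $(y,t)$ we can therefore regard \eqref{deturck} as a linear system for $\hat g-h(y)$, with coefficients controlled at that scale. By \eqref{sqrt}, this difference is $O(\sqrt t)$, so interior estimates give $|\partial\hat g|\le C$ and $|\partial_t\hat g|\le C/\sqrt t$ on $B_{1/3}$.

Thus \eqref{deturck} has H\"older continuous leading coefficients and a bounded lower order term up to $t=0$, and it has smooth initial value $h$. The parabolic $L^p$ and Schauder estimates show that $\hat g$ is smooth on $B_{1/4}\times[0,t_0]$.

Finally, $u$ solves the ordinary differential equation $\partial_tu^i=-(\hat g^{ab}\hat\Gamma^i_{ab})(u,t)$, whose right-hand side is smooth up to $t=0$. So near $x_0$ the maps $u(\cdot,t)$ extend smoothly to $t=0$ as diffeomorphisms, with $u(\cdot,0)=z$. Therefore $g(t)=u^*\hat g(t)$ extends smoothly, with $g(0)=z^*h$.
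\end{proof}

\begin{proof}[Proof of Theorem \ref{ric}]
We may assume $\psi\ge0$. Condition (i) of Theorem \ref{main} holds with $n\psi$ in place of $\psi$. On $\Omega$ we have $g(t)\le e^{2\Psi(t)}g(s)$ for $s<t$. By \eqref{conv}, minimising $g(s)$-geodesics between nearby points of $\Omega$ stay in $\Omega$ when $s$ is small. Letting $s\downarrow0$ gives $d_{g(t)}\le e^{\Psi(t)}d_0$ locally. Since $dV_t$ is the Hausdorff measure of $d_{g(t)}$, it follows that $dV_t\le e^{n\Psi(t)}d\cH^n$, which gives (ii).
\end{proof}

\section{Neither hypothesis of Theorem \ref{main} can be dropped}\label{examples}

It remains to prove Theorem \ref{sharp}. By taking products with flat tori we may assume $n=3$. Both examples come from repeatedly altering the initial metric in a way that the flow quickly forgets.

\begin{lem}\label{stab}
There is $\ep_0>0$ with the following property. Let $g(t)$, $t\in[0,1]$, be a Ricci flow on $\T^3$. Let $g_j$ be smooth metrics with $|g_j-g(0)|_{g(0)}\le\ep_0$ and $g_j\to g(0)$ in $L^2$. Then for large $j$ the Ricci flows $g_j(t)$ exist on $[0,1]$, and their volumes converge uniformly to the volume of $g(t)$. Moreover,
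\begin{equation}\label{approx}
\Phi_j^*g_j(t)\to g(t)\ \text{ smoothly locally on }\T^3\times(0,1]
\end{equation}
for some diffeomorphisms $\Phi_j$ that converge uniformly to the identity and commute with all common isometries of $g_j$ and $g(0)$. If $t|\Rm|<1$ for $g(t)$, then the same holds for $g_j(t)$ when $j$ is large.
\end{lem}

\begin{proof}
Let $\hat g_j(t)$ be the Ricci--DeTurck flow from $g_j$ with background $g(t)$, and put $k=\hat g_j-g$. By \cite[\S3]{BG}, which builds on \cite{Si,KL}, it exists on an interval $[0,T']$ independent of $j$, and $|\nabla^mk|\le C_m\ep_0t^{-m/2}$. After reducing $T'$, the constants $C_0,C_1,C_2$ are absolute, and $t|\Rm|<1$ on $(0,T']$ if $\ep_0$ is small.

The equation for $k$ has the form $\partial_tk=\Delta k+\Rm*k+\nabla(k*\nabla k)+\nabla k*\nabla k$, with bounded coefficients. For small $\ep_0$ it gives $\frac d{dt}\int|k|^2\le C(g)\int|k|^2$. So $k\to0$ in $L^2$ uniformly in $t$, and smoothly for $t>0$. Continuous dependence on smooth data extends this to $[0,1]$. The DeTurck vector fields are $O(t^{-1/2})$ and tend smoothly to zero for $t>0$. So the diffeomorphisms that they generate converge uniformly to the identity, and we take $\Phi_j$ to be the inverse of the one at time $1$.
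\end{proof}

Say that a sequence $g_j$ \emph{approximates} $g(0)$ if \eqref{approx} holds with $\Phi_j\to\mathrm{id}$ uniformly. We will construct metrics $g^{(k)}$, each obtained from the previous one by finitely many such approximations. Let $\Theta_k$ be the composition of the associated diffeomorphisms. If we go far enough along each approximating sequence, then $\Theta_k$ converges uniformly to a homeomorphism $\Theta$, and $\Theta_k^*g^{(k)}(t)$ converges smoothly locally to a Ricci flow for $t\in(0,1]$.

We transport this flow, together with the smooth structure, by $\Theta$, and call it $g^\infty(t)$. For each $t>0$, its distances and volumes are the limits of those of $g^{(k)}(t)$. Having chosen $g^{(k)}$ and a time $t_k>0$, we can also make them as close as we like to those of $g^{(k)}(t_k)$ at that time.

\subsection*{A scalar curvature bound without volume convergence}

We use drawstrings, introduced by Lee, Naber and Neumayer \cite{LNN} in dimension at least four and by Kazaras and Xu \cite{KX} in dimension three. Dense networks of shortened curves were used to prescribe limiting distances in \cite{LT2}. We include the version of the construction that we need.

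\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $g$ be a smooth metric on $\T^3$, and let $\gamma$ be an embedded closed curve with parameter $\sigma$. Foliate a thin tube about $\gamma$ by normal geodesic discs. Write $g=g_\perp+N^2d\sigma^2$, where $g_\perp$ is the metric of the discs, and let $r$ be the distance from $\gamma$. Given a smooth function $\zeta(\sigma)\in[0,1]$, consider
\[
g'=e^{2(p-w)}g_\perp+e^{2w}N^2d\sigma^2,\qquad p=p(r)\in[0,1],\quad w=\zeta(\sigma)w_0(r),\quad w_0\in[-1,0].
\]
Let $\nu$, $\mathrm{II}$ and $H$ be the unit normal, second fundamental form and mean curvature of the discs. Then
\[
R=R_\perp-2N^{-1}\Delta_\perp N-2\partial_\nu H-H^2-|\mathrm{II}|^2 .
\]
Apply this to $g$ and $g'$, noting that $\partial_\nu r=0$ and $\Delta_\perp r=1/r+O(r)$. We obtain
\begin{equation}\label{string}
R(g')\ge R(g)+2e^{2(w-p)}\Big(-p''-\frac{p'}r-w_0'^2\Big)-C\big(p+r|p'|+|w_0|+|w_0'|\big),
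\end{equation}
where $C$ depends on $g$, $\gamma$ and $\zeta$.

Fix an absolute constant $\ep_1\ll\ep_0$. Let $\delta$ be small, let $\Lambda$ be large, and let $\varrho\ll\delta$. Since $\int_0dr/(r|\log r|)=\infty$, there is a smooth $w_0$ with values in $[-\ep_1,0]$, supported in $[0,\varrho)$ and equal to $-\ep_1$ near $0$, for which $\int w_0'^2\,r|\log r|\,dr$ is as small as we like. Choose a smooth radial function $S\ge0$, supported in $[0,2\varrho]$, with $S\ge2w_0'^2+\Lambda$ on $[0,\varrho]$. For small $\varrho$ we can make $\int S\,r|\log r|\,dr$ as small as we like.

Let $\eta=\int S\,r\,dr$, and fix a bump $S_0\ge0$ supported in $(\delta/2,\delta)$ with $\int S_0\,r\,dr=1$. Let $p$ be the smooth radial solution of $-p''-p'/r=S-\eta S_0$ that vanishes for $r\ge\delta$. Then
\[
0\le-rp'\le\eta,\qquad0\le p\le\int S\,r\log(\delta/r)\,dr .
\]
In \eqref{string}, the term $S$ absorbs all errors on $\{r\le\varrho\}$, and the errors elsewhere are as small as we like. So $R(g')\ge R(g)-\delta$. We call this a \emph{shortening}. It multiplies the length element of $\gamma$ by $e^{-\ep_1\zeta}$ and does not decrease $g_\perp$.

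Alternatively, take $w_0=0$, and add to $S$ a bump of negligible mass, placed at so small a radius that $p(0)=\ep_1$. Then $p\le\eta\log(\delta/\varrho)$ is still small for $r\ge\varrho$, so again $R(g')\ge R(g)-\delta$. We call this a \emph{widening}. It has $g'\ge g$, and it multiplies $g_\perp$ along $\gamma$ by $e^{2\ep_1}$. Lemma \ref{stab} applies to both operations as $\delta\downarrow0$.

Let $g^{(0)}$ be the standard flat metric, and let $h=g^{(0)}/4$. List the closed $h$-geodesics through rational points as $\gamma_1,\gamma_2,\dots$, each occurring infinitely often. We maintain the conditions
\[
g^{(k)}>h,\qquad R(g^{(k)})>-1,\qquad t|\Rm|<1\ \text{ along the flow for }t\in(0,1].
\]
Given $g=g^{(k-1)}$, choose a smooth function $\bar w\le0$ on $\gamma_k$ with $1<e^{\bar w}|\dot\gamma_k|_g/|\dot\gamma_k|_h<1+1/k$. For large $\lambda$ we have $\lambda g_\perp+e^{2\bar w}N^2d\sigma^2>h$ along $\gamma_k$. We perform widenings until $g_\perp$ has been multiplied by at least $\lambda$ along $\gamma_k$. We then perform shortenings whose total factor is $e^{\bar w}$. If each tube is thin enough, the three conditions persist. This defines $g^{(k)}$.

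Choose $t_k<1/k$ such that $|\dot\gamma_k|_{g^{(k)}(t_k)}\le(1+2/k)|\dot\gamma_k|_h$. We require that all later stages together change distances at time $t_k$ by less than $1/k$. The limit flow has $R\ge-1$ and $t|\Rm|\le1$, and we can arrange that its volume at time $1$ exceeds $1/2$.

For all of these flows, $d_{g(t)}+C\sqrt t$ is nondecreasing in $t$, with $C$ absolute \cite[Lemma 8.3]{P}. Hence $d_{g^\infty(t)}+C\sqrt t$ decreases, as $t\downarrow0$, to an upper semicontinuous pseudometric $d_0\ge d_h$. By the triangle inequality, $d_0$ is continuous. The choice of the $t_k$ gives $d_0\le d_h$ on pairs of rational points. So $d_0=d_h$, and the convergence is uniform by Dini's theorem. A smooth extension would be static with volume $1/8$, so none exists.
\end{proof}

\subsection*{Volume convergence without a scalar curvature bound}

The second example is modelled on the staircase laminates of Faraco \cite{Fa}. We use the following class of symmetric flows, studied by Lott and \v Se\v sum \cite{LS}. Let
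\[
g=ds^2+e^{2a_1}dy_1^2+e^{2a_2}dy_2^2,\qquad ds=\ell(x)\,dx,\qquad a=(a_1,a_2):S^1\to(0,\infty)^2 .
\]
Write $\Sigma=a_1+a_2$, and let a prime denote $\partial_s$. Ricci flow preserves this class and takes the form
\begin{equation}\label{red}
\Box a=\partial_ta-a''-\Sigma'a'=0,\qquad\partial_t(ds)=(\Sigma''+|a'|^2)\,ds .
\end{equation}
One computes that $\Box|a'|^2=-2|a''|^2-2|a'|^4$ and $\Box|a''|^2\le0$. So the flow exists for all time, with $|a'|^2\le1/2t$, $|a''|\le1/t$ and $|\Rm|\le C/t$.

Let $V(t)=\int e^\Sigma ds$ be the volume, and let $L(I,t)$ be the length of an arc $I\subset S^1$. Define a measure $\mu=e^{-|a|}ds$ at time $0$. By \eqref{red},
\begin{equation}\label{length}
L(I,t)\ge L(I,0)-4\sqrt t\ge\mu(I)-4\sqrt t .
\end{equation}

Suppose that $a=\bar a+b\xi$ for a constant $\bar a$ and a constant unit vector $\xi$. The flow preserves this form, and \eqref{red} gives
\begin{equation}\label{cons}
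\frac d{dt}\int e^{\pm b}ds=0,\qquad V'=\big(1-(\xi_1+\xi_2)^2\big)\int b'^2e^\Sigma\,ds .
\end{equation}
The length of $S^1$ stays bounded, so the oscillation of $b$ tends to zero. If both conserved integrals equal $\bar\ell$, it follows that $a\to\bar a$ and that the length tends to $\bar\ell$ as $t\to\infty$.

\begin{lem}\label{lam}
Let $g$ be given by $(\ell,a)$. Let $\xi(x)$ be a smooth field of unit vectors with either $\xi_1+\xi_2\ge1$ everywhere or $\xi_1+\xi_2\equiv0$. Let $b(x,\vartheta)$ and $\lambda(x,\vartheta)>0$ be smooth and $1$-periodic in $\vartheta$, with $\int_0^1\lambda e^{\pm b}d\vartheta=1$ and $a+b\xi\in(0,\infty)^2$. Then the metrics $g^N$ given by
\[
\ell^N=\ell(x)\lambda(x,Nx),\qquad a^N=a(x)+b(x,Nx)\xi(x)
\]
approximate $g$ as $N\to\infty$, through diffeomorphisms of the $x$-circle. Moreover, $V^N(t)\le\max\{V(t),V^N(0)\}+o(1)$ as $N\to\infty$, uniformly in $t\in[0,1]$.
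\end{lem}

\begin{proof}
Rescale lengths by $N$. Near a point $x$, the initial data converge smoothly, up to a translation in $\vartheta$, to the periodic data obtained by freezing the slow variable $x$. The maximum principles for $|a'|$ and $|a''|$ bound the rescaled curvatures. By compactness, and uniqueness of complete flows of bounded curvature, the rescaled flows converge to the corresponding periodic flows on every bounded time interval, uniformly in $x$.

Let $t_N=K_N/N^2$, where $K_N\to\infty$ slowly. By the discussion of \eqref{cons}, $a^N(\cdot,t_N)\to a$ uniformly, and the lengths of arcs at time $t_N$ converge uniformly to those of $g$. After reparametrisations of $S^1$ that tend to the identity, $g^N(t_N)$ therefore converges uniformly to $g$. Now Lemma \ref{stab} gives the approximation, and also the volume bound for $t\ge t_N$.

For $t\le t_N$, the volume is, up to $o(1)$, the integral over $x$ of the volumes of the periodic flows. By \eqref{cons}, these are monotone in time, in the same direction for all $x$. So $V^N(t)\le\max\{V^N(0),V(0)\}+o(1)$.
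\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
A \emph{splitting} replaces a point $a$ of the open quadrant by two weighted points of the open quadrant,
\[
a+p\xi\ \text{ with weight }m_+=\frac{\sinh q}{\sinh(p+q)},\qquad a-q\xi\ \text{ with weight }m_-=\frac{\sinh p}{\sinh(p+q)},
\]
where $p,q>0$. Note that $m_+e^{\pm p}+m_-e^{\mp q}=1$.

A splitting that depends smoothly on $x$ in an arc $J$ can be realised as follows. Let $\chi(x)\in[0,1]$ be a cut-off function supported in $J$. Let $(b,\lambda)$ equal $(p,2m_+)$, $(-q,2m_-)$ and $(0,1)$ on intervals of $\vartheta$ of lengths $\chi/2$, $\chi/2$ and $1-\chi$ respectively. Mollify in $\vartheta$, so that $c_\pm=\int\lambda e^{\pm b}d\vartheta$ are uniformly close to $1$. Then replace $b$ by $b-\frac12\log(c_+/c_-)$ and $\lambda$ by $\lambda/\sqrt{c_+c_-}$, which restores the constraints in Lemma \ref{lam}.

The resulting metrics $g^N$ agree with $g$ outside $J$. For any given continuous $F$ and all arcs $I\subset J$, the integral $\int_IF(a^N)\,ds^N$ is as close as we like to
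\[
\int_I\big(m_+F(a+p\xi)+m_-F(a-q\xi)\big)\,ds,
\]
provided that $\chi=1$ on most of $J$, the mollification is fine, and $N$ is large.

We use two splittings in succession. The first is radial, with $\xi=a/|a|$ and endpoints $\varrho\xi$ and $\kappa\xi$, where $\varrho$ is large and $\kappa$ is small. Here $m_+\le Ce^{-\varrho}$, with $C$ depending on $\max|a|$, and $m_-\to e^{-|a|}$ as $\varrho\to\infty$ and $\kappa\to0$.

The second splits each point $a$ in the direction $(1,-1)/\sqrt2$, with $p=q=5a_1a_2/(4|a|)$. Its endpoints lie in the open quadrant because $5/4<\sqrt2$. It leaves $\Sigma$ unchanged and multiplies the total weight by $1/\cosh p$.

Since $\xi_1+\xi_2-1\le\xi_1\xi_2$, the two descendants of $\varrho\xi$ contribute at most
\[
Ce^{-\varrho}\,e^{\varrho(\xi_1+\xi_2)}\,e^{-5\varrho\xi_1\xi_2/4}\le Ce^{-\varrho\xi_1\xi_2/4}
\]
to the volume density $e^\Sigma$, and no more to the density $e^{-|a|}$ of $\mu$. This tends to zero as $\varrho\to\infty$. The descendants of $\kappa\xi$ lie within $O(\kappa)$ of the origin and have total weight close to $e^{-|a|}$. So after the two splittings, both the new volume and the new $\mu$-measure of any arc in $J$ are as close as we like to its old $\mu$-measure.

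Given $g$ and $\delta>0$, we first choose $\kappa$ and $\varrho$. We then divide $S^1$ into arcs so short that the radial splitting on any one of them increases the volume by less than $\delta/2$. We perform the two splittings on one arc after another, with sufficiently small errors. The initial volume never exceeds $V_g(0)+3\delta/4$ during this process. By Lemma \ref{lam}, the resulting metric $\tilde g$ satisfies, for all arcs $I$ and all $t\in[0,1]$,
\[
|\mu_{\tilde g}(I)-\mu_g(I)|\le\delta,\qquad V_{\tilde g}(0)\le\mu_g(S^1)+\delta,\qquad V_{\tilde g}(t)\le\max\{V_g(t),V_g(0)\}+\delta .
\]

Start from the flat metric with $\ell\equiv1$ and $a\equiv(1,1)$, for which $V=e^2$ and $\mu(S^1)<1$. Iterate the construction with a rapidly decreasing sequence $\delta_k$. We can ensure that the measures $\mu_k$ converge, uniformly on arcs, to a measure $\mu_\infty$ that has no atoms, is positive on every arc, and has total mass less than $1$. We can also ensure that the limit flow has $V_\infty(1)>1$. This flow has the same symmetric form, with $a_1,a_2\ge0$ and $|\Rm|\le C/t$.

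For every $k$,
\[
V_\infty(t)\le\max\Big\{V_k(t),\ \sup_{i\ge k}V_i(0)\Big\}+\sum_{i\ge k}\delta_i .
\]
Letting $t\downarrow0$ and then $k\to\infty$ gives $\limsup_{t\downarrow0}V_\infty(t)\le\mu_\infty(S^1)$. On the other hand, \eqref{length} gives $L_\infty(I,t)\ge\mu_\infty(I)-4\sqrt t$, and $V_\infty(t)\ge L_\infty(S^1,t)$. Applying this to an arc and its complement, we deduce that
\[
L_\infty(I,t)\to\mu_\infty(I)\ \text{ uniformly in }I,\qquad\int(e^\Sigma-1)\,ds\to0\qquad\text{as }t\downarrow0 .
\]

Let $d_0$ be the flat distance on the product of $\T^2$ with the circle whose length measure is $\mu_\infty$. The volume measures of $g^\infty(t)$ converge weakly to the volume measure of $d_0$. Since $g^\infty(t)\ge ds^2+dy^2$, we have $d_{g^\infty(t)}\ge d_0-o(1)$. Conversely, a segment that is straight for $ds^2+dy^2$, has bounded length and has slope $|dy/ds|\le\Lambda$ is longer in $g^\infty(t)$ by at most $C\Lambda\int(e^\Sigma-1)\,ds$. Any minimising segment can be given such a slope by moving one endpoint a distance $C/\Lambda$ in the $s$-direction. Hence $d_{g^\infty(t)}\to d_0$ uniformly. Finally, $V_\infty(1)>1>\mu_\infty(S^1)$, so the flow is not the static flow from $d_0$ and has no smooth extension.
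\end{proof}

\end{document}
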